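# Spectrum and Jordan form of mixed $A_{n-1}$ type vertex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertex models of type $A_{n-1}$ with different values of $n$ can be glued into one integrable model by constant rectangular matrices. We determine the spectrum of these mixed models for arbitrary glueing matrices, with no completeness hypothesis. It is that of a direct sum of twisted $A_{m-1}$ chains, where $m$, the number of nonzero eigenvalues of the product of the glueing matrices, can be smaller than their minimal rank. For nonresonant inhomogeneities we give a necessary and sufficient condition for the model to be equivalent to this direct sum. The condition fails for every nontrivial homogeneous model with unequal ranks. For nested glueings, which include the class studied by Grillo and Montani, we obtain a normal form that remains valid when inhomogeneities coincide. In the homogeneous case, whenever the pure chains are diagonalizable, it yields all Jordan cells through a finite recursion in Gaussian binomials.

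## I. Introduction

A solvable vertex model is a representation of a Yang-Baxter (YB) algebra, and the coproduct allows one to lengthen a row of the lattice while keeping the transfer matrices commutative [1,2]. Rectangular quantum matrices [3] carry a similar operation connecting algebras of different rank. Grillo and Montani [4] used it to glue trigonometric $A_{n-1}$ models with different $n$. For a subclass of the resulting mixed models they derived the nested Bethe equations of a twisted $A_{r-1}$ chain, $r$ being the minimal rank of the glueing matrices. Their construction assumes that one entry of the monodromy matrix is diagonalizable. Their description of the full spectrum, and the equivalence with a model of equal ranks, also assume that the Bethe vectors are complete.

Our aim is to remove these assumptions and to solve the models for which they fail. We find the spectrum of every mixed model (Theorem 1). We decide when such a model is a direct sum of pure chains, and construct the equivalence (Theorem 2). For a class containing all the models solved in [4], we give a normal form at arbitrary nonresonant inhomogeneities (Theorem 3) and the Jordan form at the homogeneous point (Theorem 4). The Jordan cells turn out to be governed by the intersection cohomology of subvarieties of Grassmannians.

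Several earlier results are related to ours. Singular boundary matrices in rational chains were studied in [5], and non-diagonalizable twisted XXX chains in [6]. Gaussian binomials describe Jordan cells in the hypereclectic chain [7] and Jordan filtrations of standard $U_q(\widehat{sl}_2)$ modules [8]. The link between pure chains and flag varieties is due to [9–11]. In particular, the Gelfand-Zetlin algebra of a pure chain is identified in [11] with a K-theory ring, and Section IV.C is an elementary version of that construction. We are not aware of an earlier determination of the Jordan form of mixed models.

Section II fixes conventions for pure chains. Section III describes a glueing by its strands and derives the spectrum. Section IV contains the equivalence criterion, the normal form and the Jordan cells.

## II. Yang-Baxter algebras and pure vertex models

Fix $q\neq0$ with $q^2\neq1$, and put $\kappa=q-q^{-1}$. For a finite totally ordered set $\Gamma$ of *colours*, let $V_\Gamma$ have basis $e_a$, $a\in\Gamma$. Define

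$$
g(e_a\otimes e_b)=\begin{cases}q\,e_a\otimes e_a,&a=b,\\ e_b\otimes e_a+\kappa\,e_a\otimes e_b,&a>b,\\ e_b\otimes e_a,&a<b,\end{cases}
\qquad \check R(u,y)=(u-y)g+\kappa y. \tag{1}
$$

The symmetric matrices $g_i$ represent the Hecke algebra $\mathsf H_\ell$ on $V_\Gamma^{\otimes\ell}$ [2]. The vertex operator is $\mathsf L=\mathsf P\check R$, with $\mathsf P$ the flip. When the horizontal line arrives with colour $a$ at a site of colour $b$, the weights are

$$
\begin{array}{ll}
qu-y/q&\text{if }a=b,\\
u-y&\text{if }a\ne b\text{ and both lines keep their colours},\\
\kappa u\ \ (a>b),\quad \kappa y\ \ (a<b)&\text{if the colours are exchanged.}
\end{array}\tag{2}
$$

With $u=x^2$ and $y=\alpha^2$, these are the weights of [4] up to normalization.

A pure chain has monodromy matrix $T(u;y)=\mathsf L_\ell(u,y_\ell)\cdots\mathsf L_1(u,y_1)$, so the horizontal line runs from left to right. Its transfer matrix is $t(u)=\sum_a\tau_aT_{aa}(u)$, with nonzero twists $\tau_a$. Writing $s_i$ for the transposition of $y_i$ and $y_{i+1}$, the YB equation and the Hecke relation give

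$$\check R_i(y_i,y_{i+1})\,T_{ab}(u;y)=T_{ab}(u;s_iy)\,\check R_i(y_i,y_{i+1}),\tag{3}$$

$$\check R(y',y)\check R(y,y')=(qy-y'/q)(qy'-y/q),\qquad \check R(y,y)=\kappa y.\tag{4}$$

Inhomogeneities are always nonzero. They are *nonresonant* if $y_\mu\ne q^2y_\nu$ for all $\mu,\nu$. Two families of operators are *equivalent*, written $\cong$, if a matrix independent of $u$ conjugates one into the other. "Generic $u$" means all but finitely many $u$.

Colour conservation will be used in the form of a *counting rule*. Let $\#_c(\nu)$ be the number of sites $\le\nu$ with colour $c$, and let the horizontal line enter the chain with a colour other than $c$. Then $\#_c(\nu)$ drops by one if the line leaves site $\nu$ with colour $c$, and is unchanged otherwise.

The *unitary regime* is that of real $q$ and $|y_\nu|=|\tau_a|=1$. It is nonresonant and includes the homogeneous periodic chain. In this regime $t(u)$ is diagonalizable, by a standard argument. Put $\mathsf M=\operatorname{diag}(\tau)\,T$ and $u'=1/\bar u$. By (1) and (4), $\mathsf L(u,y)^\dagger$ is proportional to $\mathsf L(u',y)^{-1}$, so $t(u)^\dagger$ is proportional to $\operatorname{tr}\mathsf M(u')^{-1}$. The relation $R\mathsf M_1\mathsf M_2=\mathsf M_2\mathsf M_1R$ gives $\mathsf M_2^{-1}R\mathsf M_1=\mathsf M_1R\mathsf M_2^{-1}$. Transpose in the second space, use that $R^{t_2}$ is generically invertible, and take traces. This shows that $\operatorname{tr}\mathsf M^{-1}$ commutes with $\operatorname{tr}\mathsf M$, so the $t(u)$ are commuting normal operators.

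Diagonalizability is a constructible condition and the unitary regime is Zariski dense. Hence pure chains, homogeneous or not, are also diagonalizable for generic parameters.

## III. The glueing process

### A. Strands

Consider a ring of $N$ sites, with colours $1,\dots,n_\nu$ at site $\nu$. Link $\nu$ joins site $\nu$ to site $\nu+1$. A *glueing matrix* $\lambda_\nu:\mathbb C^{n_\nu}\to\mathbb C^{n_{\nu+1}}$ is a matrix whose nonzero entries define an increasing bijection between subsets of the two colour sets. By [4], these are the constant one-dimensional representations of the rectangular YB algebras, and the operators

$$t^{mix}(u)=\operatorname{tr}\big(\lambda_N\mathsf L_N(u,y_N)\cdots\lambda_1\mathsf L_1(u,y_1)\big)\tag{5}$$

commute. Our sites are numbered in the direction opposite to that of [4]. Put $r=\min_\nu\operatorname{rank}\lambda_\nu$. We suppose $r\geq1$, since otherwise $t^{mix}=0$.

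Join $(\nu,a)$ to $(\nu+1,b)$ whenever $(\lambda_\nu)_{ba}\neq0$. The components of this graph are the *strands*. A strand is *closed* if it is a cycle, and *open* if it is a path, possibly a single point. The periodic points of an increasing partial map are fixed points, so each closed strand goes round the ring exactly once.

Let $m$ be the number of closed strands, and let $\tau_1,\dots,\tau_m$ be the products of the matrix entries along them. These are the nonzero eigenvalues of $\lambda_N\cdots\lambda_1$. Since $\mathsf L$ commutes with $D\otimes D$ for diagonal $D$, a diagonal similarity moves the entries along the strands. We may therefore assume that all nonzero entries equal $1$, except that the closed strands carry the $\tau_a$ on link $N$.

Clearly $m\le r$, with equality exactly when some link is crossed by no open strand. We call such a link a *cut*. The inequality can be strict: $\lambda_1=\operatorname{diag}(1,0)$ and $\lambda_2=\operatorname{diag}(0,1)$ give $r=1$ and $m=0$.

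When $r=m$, we number the sites so that link $N$ is a cut. The cuts divide the ring into intervals called *clusters*, and each open strand $c$ occupies an interval $I_c$ inside one cluster. The glueing is *nested* if $r=m$ and any two of the $I_c$ are disjoint or contained one in the other.

The models solved in [4] are nested. Indeed, the hypothesis made there is that permuting the colours at each site brings all the $\lambda_\nu$ to the form $\mathrm{Id}\oplus0$. The first $r$ colours are then closed, and every strand of colour $j+1$ lies inside a strand of colour $j$.

### B. The spectrum

In a basis state, call a site *occupied* by a *particle* if its colour lies on an open strand. The number of sites whose colour lies on a given strand is conserved.

Number the points of each open strand consecutively, and give the points of closed strands the number $0$. The *height* of a state is the sum of the numbers of its colours. Each vertex conserves the sum of the numbers on its two lines. Crossing a link with an open colour raises the number on the horizontal line by one. Since this line closes up, a term of (5) in which it crosses $j$ links with open colours raises the height by $j$.

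Thus $t^{mix}$ is block triangular, and its diagonal part consists of the terms in which the horizontal line always has a closed colour. Such a line passes an occupied site $\nu$ with weight $u-y_\nu$, and acts on the other sites as in a pure chain with $m$ colours.

Let $t_C$ be the transfer matrix of that chain on a set $C$ of sites, with twists $\tau_a$ and with $t_\emptyset=\sum_a\tau_a$. Summing over the set $S$ of occupied sites and over its colourings, the diagonal part is

$$t^{red}(u)=\bigoplus_{S}\big(Q_S(u)\,t_{S^c}(u)\big)^{\oplus\,\omega_S},\qquad Q_S=\prod_{\nu\in S}(u-y_\nu),\quad\omega_S=\prod_{\nu\in S}(n_\nu-m).\tag{6}$$

**Theorem 1.** *For arbitrary glueing matrices and inhomogeneities, $t^{mix}$ is equivalent to a block triangular family with diagonal part $t^{red}$. Its joint eigenvalues, with algebraic multiplicities, are the products $Q_S(u)\Lambda(u)$, each repeated $\omega_S$ times, where $\Lambda$ runs over the joint eigenvalues of $t_{S^c}$.* $\square$

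The relevant Bethe equations are therefore those of the twisted $A_{m-1}$ chain [12] on the sites $S^c$. The minimal rank cannot replace $m$ in general: in the example above $r=1$, but all eigenvalues vanish. Note also that $t^{red}$ is the transfer matrix of the equal rank model obtained by deleting all edges of the open strands.

## IV. Integrability of mixed vertex models

### A. Decomposition into pure chains

Suppose that $r=m$ and that the inhomogeneities are pairwise distinct within each cluster. Only closed colours cross the cuts. To prove $t^{mix}\cong t^{red}$, it is therefore enough to show that the monodromy matrix $T^I$ of a cluster $I$, with closed horizontal indices, satisfies

$$T^I\cong\bigoplus_{S\subset I}\big(Q_S\,T_{I\setminus S}\big)^{\oplus\,\omega_S}.\tag{7}$$

Here $T_{I\setminus S}$ is the pure monodromy matrix with $m$ colours.

The strands meeting $I$ admit a total order that agrees with the order of the colours at every site. To construct it, go from left to right and insert each new strand in its prescribed position among those present at its first site. This is consistent because the glueing matrices are increasing.

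Take the pure chain on $I$ whose colours are all these strands, and consider its entries $T_{ab}$ with $a,b$ closed. Let $\mathcal H_1$ be spanned by the states in which no particle lies to the left of its interval $I_c$. Let $\mathcal H_2\subset\mathcal H_1$ be spanned by those in which some particle lies to the right of its interval. Both spaces are invariant, by the counting rule.

The quotient $\mathcal H_1/\mathcal H_2$ has the states of the mixed cluster as a basis. In a transition between two such states, the line can carry $c$ across link $\nu$ only if there is a particle $c$ at a site $\le\nu$ before, and one at a site $>\nu$ after. That link then lies inside $I_c$. Hence the action on $\mathcal H_1/\mathcal H_2$ is exactly $T^I$.

Now choose $S=\{\nu_1<\dots<\nu_k\}$ and open strands $c_i$ with $\nu_i\in I_{c_i}$. Reorder the inhomogeneities of the pure chain so that those of $S$ come last. The vectors $\psi\otimes e_{c_1}\otimes\dots\otimes e_{c_k}$, with $\psi$ in the closed colours, form an invariant subspace carrying $Q_ST_{I\setminus S}$.

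Move $y_{\nu_1}$ back to its place by adjacent transpositions, then $y_{\nu_2}$, and so on. By (3), this defines an intertwiner $\Phi_S$, a product of matrices $\check R(y_\mu,y_\nu)$ with $\nu\in S$, $\mu\in I\setminus S$ and $\mu>\nu$. This is the mechanism of the factorizing twists of [13].

Each factor is $(y_\mu-y_\nu)\mathsf P$ plus a diagonal matrix, and we expand the product accordingly. The $i$-th particle is untouched before the $i$-th stage, and from that stage on only positions $\ge\nu_i$ are involved. It therefore ends at a position $\geq\nu_i$, so the image lies in $\mathcal H_1$. Each flip lowers the sum of the particle positions by at most one, so

$$\Phi_S(\psi\otimes e_{c_1}\otimes\dots\otimes e_{c_k})=\prod_{\nu\in S,\ \mu\in I\setminus S,\ \mu>\nu}(y_\mu-y_\nu)\;|\psi;S,c\rangle+\cdots.\tag{8}$$

Here $|\psi;S,c\rangle$ has $c_i$ at $\nu_i$ and $\psi$ on the remaining sites, and the omitted terms have a larger sum of particle positions. Project to $\mathcal H_1/\mathcal H_2$ and sum over all $S$ and all colourings. The resulting intertwiner is triangular with nonzero diagonal, which proves (7).

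### B. Obstructions to diagonalization

Suppose first that $r>m$. On every link choose an edge $(\nu,a_\nu)\to(\nu+1,b_{\nu+1})$ of an open strand. Consider the transition from the state $(a_\nu)$ to the state $(b_\nu)$ in which the horizontal line enters site $\nu$ with colour $b_\nu$ and leaves with $a_\nu$. By (2), its weight is nonzero for generic $u$.

The height changes, so $a_\nu\neq b_\nu$ for some $\nu$. The horizontal colours are forced at that site, hence everywhere, and no other term contributes to this matrix element. On the invariant subspace where all sites are occupied, $t^{mix}$ is thus a scalar plus a nonzero nilpotent operator.

Suppose next that $r=m$, that the inhomogeneities are nonresonant, and that $y_\mu=y_\nu=z$ for two sites $\mu<\nu$ of one cluster. Take $\nu-\mu$ minimal. For $\mu\le j<\nu$, choose an open strand $c_j$ crossing link $j$. We work in the sector where every unoccupied site has the closed colour $1$. There $T_{aa}$ is a scalar for closed $a\ne1$, so it suffices to study $T_{11}$.

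For $\mu\le\rho\le\nu$, let $\phi_\rho$ have $c_j$ at site $j$ for $j<\rho$, have $c_j$ at site $j+1$ for $j\ge\rho$, and have colour $1$ elsewhere. By the counting rule, the states whose numbers $\#_c(j)$, for open $c$, lie between those of $\phi_\mu$ and $\phi_\nu$ span a subquotient. Such a state is obtained from $\phi_\nu$ by lowering each $\#_{c_j}(j)$ by some $\epsilon_j\in\{0,1\}$. A site holds at most one particle, so $\epsilon_{j-1}\le\epsilon_j$. These states are therefore exactly the $\phi_\rho$.

Up to a scalar factor, $T_{11}$ acts on them by a triangular matrix $A$ with

$$A_{\rho\rho}=\theta_\rho=\frac{qu-y_\rho/q}{u-y_\rho},\qquad A_{\rho'\rho}=\alpha_{\rho'}\Big(\prod_{\rho'<j<\rho}w_j\Big)\beta_\rho\quad(\rho'<\rho).$$

Here $\alpha_j,\beta_j,w_j$ are vertex weights at site $j$ divided by $u-y_j$. The first two are exchange weights, and $w_j$ is an exchange weight or an equal colour weight. For $\mu<j<\nu$,

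$$\theta_\nu-\theta_j=\frac{\kappa u(z-y_j)}{(u-z)(u-y_j)},$$

so the eigenvalue $\theta_\mu=\theta_\nu$ occurs exactly twice for generic $u$. Solve for an eigenvector with $\phi_\nu$ component $1$ by back substitution. The equation in row $\mu$ becomes

$$\alpha_\mu\beta_\nu\prod_{\mu<j<\nu}\Big(w_j+\frac{\alpha_j\beta_j}{\theta_\nu-\theta_j}\Big)=0.\tag{9}$$

At $u=z$ each bracket equals $w_j(z)$, which is nonzero by nonresonance. Hence (9) fails for generic $u$, and there is a nontrivial Jordan cell.

In both cases we have found a sector in which $t^{red}$ is diagonal and $t^{mix}$ is not diagonalizable. In every sector, a block triangular matrix has at most as many independent eigenvectors as its diagonal part. So $t^{mix}(u)$ has strictly fewer independent eigenvectors than $t^{red}(u)$. We conclude:

**Theorem 2.** *(a) If $r=m$ and the inhomogeneities are pairwise distinct within each cluster, then $t^{mix}\cong t^{red}$, through the maps (8).*

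*(b) Suppose that $r>m$, or that $r=m$, the inhomogeneities are nonresonant and two of them coincide within a cluster. Then, for generic $u$, $t^{mix}(u)$ is neither diagonalizable nor similar to $t^{red}(u)$.*

*In particular, in the unitary regime the model has a basis of joint eigenvectors if and only if the conditions in (a) hold.* $\square$

Part (a) proves the equivalence with an equal rank model without assuming completeness, and turns eigenbases of the pure chains into an eigenbasis of the mixed model. Part (b) shows that the completeness hypothesis of [4] fails for every homogeneous model with unequal ranks.

### C. Chains with inhomogeneities in a commutative algebra

To see what replaces (7) when inhomogeneities coincide, we first let them be variables. Let $\mathrm{Sym}_\ell\subset\mathbb C[y]=\mathbb C[y_1,\dots,y_\ell]$ be the ring of symmetric polynomials, and let $K_i$ interchange $y_i$ and $y_{i+1}$. As in [10,11], consider

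$$W_\Gamma(\ell)=\big\{w\in\mathbb C[y]\otimes V_\Gamma^{\otimes\ell}:\ \check R_i(y_i,y_{i+1})w=(qy_i-y_{i+1}/q)K_iw\ \text{ for all }i\big\}.\tag{10}$$

This is a $\mathrm{Sym}_\ell$-module, and by (3) it is stable under the $T_{ab}(u)$. By (1), the defining conditions read $g_iw=D_iw$, where

$$D_i=q+\frac{qy_i-y_{i+1}/q}{y_i-y_{i+1}}(K_i-1).$$

These are the Demazure-Lusztig operators, which represent $\mathsf H_\ell$ on $\mathbb C[y]$ [14]. Since $g_i$ is symmetric, taking components identifies $W_\Gamma(\ell)$ with $\operatorname{Hom}_{\mathsf H_\ell}(V_\Gamma^{\otimes\ell},\mathbb C[y])$. We need three properties of this module.

#### 1. Restriction

Let $\Gamma=\Gamma'\sqcup\{c\}$, with $c$ anywhere in the order. The part of $V_\Gamma^{\otimes\ell}$ with $k$ letters $c$ is induced from the $\mathsf H_k\otimes\mathsf H_{\ell-k}$-module $e_c^{\otimes k}\otimes V_{\Gamma'}^{\otimes(\ell-k)}$. Indeed, $g$ is $\mathsf P$ plus a diagonal matrix, so the Hecke elements of the shuffles produce a triangular basis.

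Moreover, $D_if=qf$ if and only if $K_if=f$. Frobenius reciprocity therefore gives an isomorphism of $\mathrm{Sym}_\ell$-modules

$$W_\Gamma(\ell)\cong\bigoplus_{k=0}^\ell\mathrm{Sym}_k\otimes W_{\Gamma'}(\ell-k).\tag{11}$$

On the $k$-th summand, the map takes the components whose first $k$ letters are $c$. By the counting rule, it turns $T_{ab}$, for $a,b\in\Gamma'$, into $\prod_{i\le k}(u-y_i)\,T_{ab}$. Since $\mathrm{Sym}_k\otimes\mathrm{Sym}_{\ell-k}$ is free of rank $\binom\ell k$ over $\mathrm{Sym}_\ell$, induction shows that $W_\Gamma(\ell)$ is free of rank $|\Gamma|^\ell$.

Let $B$ be a finite-dimensional commutative algebra, and let $p\in B[u]$ be monic of degree $\ell$. There is a homomorphism $\mathrm{Sym}_\ell\to B$ sending $\prod_i(u-y_i)$ to $p$. Define

$$W_\Gamma(p)=B\otimes_{\mathrm{Sym}_\ell}W_\Gamma(\ell).$$

This is a pure chain whose inhomogeneities are the "roots" of $p$. Equation (11) becomes

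$$W_\Gamma(p)\big|_{\Gamma'}\cong\bigoplus_k\,Q(u)\cdot W_{\Gamma'}(p').\tag{12}$$

The $k$-th term is taken over the algebra obtained from $B$ by adjoining the coefficients of monic polynomials $Q,p'$ of degrees $k,\ell-k$, subject to $Qp'=p$. The prefactor $Q(u)$ multiplies every $T_{ab}(u)$.

#### 2. Evaluation

Let $B=\mathbb C$, and let $p$ have nonresonant roots $y^0=(y^0_1,\dots,y^0_\ell)$. We claim that evaluation at $y^0$ identifies $W_\Gamma(p)$ with the ordinary chain $V_\Gamma^{\otimes\ell}$. The dimensions agree, so only surjectivity needs proof.

Put $\Delta=\prod_{i\ne j}(qy_i-y_j/q)$. By the YB equation and (4), the maps

$$w\mapsto K_i\big[\check R_i(y_i,y_{i+1})w/(qy_i-y_{i+1}/q)\big]$$

define an action of the symmetric group on $\mathbb C[y,\Delta^{-1}]\otimes V_\Gamma^{\otimes\ell}$. Its polynomial invariants are (10). The stabilizer of $y^0$ acts trivially on values at $y^0$. To see this, conjugate so that equal coordinates are adjacent, and use $\check R(y,y)=\kappa y$.

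Given a vector $\psi$, choose a polynomial $w$ that equals $\psi$ at $y^0$ and vanishes on the rest of the orbit. Average $w$ over the group, and clear denominators with a power of $\Delta$. The result lies in $W_\Gamma(\ell)$, and its value at $y^0$ is a nonzero multiple of $\psi$.

#### 3. Products

Suppose that $p=p_1p_2$ over $B$, and that $p$ has nonresonant roots modulo every maximal ideal. Dropping one of the conditions in (10) gives an inclusion $W_\Gamma(\ell_1+\ell_2)\subset W_\Gamma(\ell_1)\otimes W_\Gamma(\ell_2)$. It induces an intertwiner

$$W_\Gamma(p)\longrightarrow W_\Gamma(p_1)\otimes_BW_\Gamma(p_2)\tag{13}$$

between free $B$-modules of equal rank. By the evaluation property, it is invertible modulo every maximal ideal. Hence it is an isomorphism.

### D. A normal form for nested glueings

Let the glueing be nested and the inhomogeneities nonresonant. Order the open strands by inclusion of their intervals, breaking ties arbitrarily. They form a forest, in which $\mathrm{ch}(c)$ denotes the set of children of $c$ and $d^+$ the parent of $d$. Let $O_c$ be the set of sites of $I_c$ that lie in no child, and let $O$ be the set of sites on no open strand.

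In the sector with $k_c$ particles on strand $c$, define nonnegative integers $h_c$ by

$$k_c+h_c=|O_c|+\sum_{d\in\mathrm{ch}(c)}h_d.\tag{14}$$

Thus $h_c$ counts the sites of $I_c$ not occupied by $c$ or its descendants. The vectors $k$ and $h$ determine each other.

Let $B_h$ be generated by the coefficients of monic polynomials $Q_c,p_c$ of degrees $k_c,h_c$, with relations

$$Q_c\,p_c=\prod_{\nu\in O_c}(u-y_\nu)\prod_{d\in\mathrm{ch}(c)}p_d.\tag{15}$$

Put

$$Q=\prod_cQ_c,\qquad p=\prod_{\nu\in O}(u-y_\nu)\prod_{c\ \mathrm{maximal}}p_c,$$

so that $Qp=\prod_\nu(u-y_\nu)$.

Let $\Gamma_c$ consist of the closed strands and the strict ancestors of $c$. We claim that the monodromy matrix of $I_c$, with horizontal indices in $\Gamma_c$, is equivalent to the direct sum of the modules

$$\Big(\prod_{d\preceq c}Q_d\Big)\cdot W_{\Gamma_c}(p_c).$$

The product runs over $c$ and its descendants, and the sum over their occupation numbers.

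We argue from the leaves upwards. The sites of $O_c$, and the links of $I_c$ that lie inside no child, carry exactly the strands $\Gamma_c\cup\{c\}$. This set equals $\Gamma_d$ for every child $d$. So the monodromy matrix of $I_c$ with these indices is a product of single-site operators and of the matrices already found for the children.

By (13), each summand of this product is a single module $W_{\Gamma_c\cup\{c\}}$, attached to the right side of (15) and multiplied by the descendants' $Q_d$. The nonresonance hypothesis of (13) holds because, modulo any maximal ideal, all roots are among the $y_\nu$. Removing the colour $c$ by (12) then introduces precisely the relation (15). This proves the claim.

One more application of (13) joins the maximal strands and the sites of $O$.

**Theorem 3.** *For a nested glueing with nonresonant inhomogeneities, distinct or not,*

$$t^{mix}(u)\cong\bigoplus_hQ(u)\,t(u;p).\tag{16}$$

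*Here $t(u;p)$ is the transfer matrix, with twists $\tau_a$, of the $m$-colour chain $W(p)$ over $B_h$. The summand $h$ is the sector with occupation numbers $k$.* $\square$

### E. Jordan cells of homogeneous models

We keep the glueing nested and set all $y_\nu=1$. Fix a sector $h$, and write $\xi=u-1$, $|k|=\sum_ck_c$ and $\ell=N-|k|$. We assume that the pure homogeneous chain of length $\ell$ is diagonalizable. This holds for $m=1$ and, by Section II, in the unitary regime and for generic $q,\tau$.

We use $[s]=(v^s-v^{-s})/(v-v^{-1})$ and the corresponding symmetric Gaussian binomials.

#### 1. The transfer matrix in terms of Chern classes

Let $Z_h$ be the variety of collections of subspaces $U_c\subset\mathbb C^{I_c}$ of codimension $h_c$, with $U_d\subset U_{d^+}$. Choosing them from the leaves upwards shows that $Z_h$ is a tower of Grassmann bundles with fibres $\mathrm{Gr}(k_c,k_c+h_c)$. Its dimension and centred Poincaré polynomial are

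$$\delta(h)=\sum_ck_ch_c,\qquad\chi_h(v)=\prod_c\begin{bmatrix}k_c+h_c\\k_c\end{bmatrix}.\tag{17}$$

The relations (15) are now the standard presentation of the cohomology of this tower [15]. Thus $B_h=H^*(Z_h)$, and $p_c$ is the Chern polynomial, in the variable $\xi$, of $\mathbb C^{I_c}/U_c$.

Let $\pi_h:Z_h\to Y$ forget all $U_c$ except those of the maximal strands, so that $Y$ is a product of Grassmannians. In the expansion $p=\xi^\ell+\sigma_1\xi^{\ell-1}+\dots+\sigma_\ell$, every $\sigma_i$ is pulled back from $Y$, and $\sigma_1$ comes from an ample class.

If $\ell=0$, then $Y$ is a point and the transfer matrix is a scalar. Suppose $\ell>0$. In a basis of $W(\ell)$ over $\mathrm{Sym}_\ell$,

$$t(u;p)=t_0(u)+\sigma_1t_1(u)+\cdots,$$

where the dots have degree at least two, with $\deg\sigma_i=i$.

To find $t_1$, substitute the numerical polynomial $p=(u-y)^\ell$ with $y$ near $1$. Then $\sigma_1=-\ell(y-1)$, and the other $\sigma_i$ vanish to second order. By evaluation and the homogeneity of (2), the resulting matrix is conjugate to $y^\ell t_0(u/y)$, through a matrix depending analytically on $y$. Differentiating at $y=1$ gives, for some matrix $X$,

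$$-\ell\,t_1=\ell\,t_0-u\,t_0'+[X,t_0].$$

Let $E$ be a joint eigenspace of the $t_0(u)$, with eigenvalue $\Lambda(u)$. The diagonal block of $t_1$ on $E$ is then the scalar $u\Lambda'/\ell-\Lambda$.

Fix a generic $u$, so that distinct joint eigenvalues take distinct values. Then $\operatorname{ad}t_0$ is invertible on the off-diagonal blocks. These blocks can therefore be removed, degree by degree, by conjugations polynomial in the $\sigma_i$. The process ends because the $\sigma_i$ are nilpotent, and it does not alter the diagonal blocks in degree one.

Finally, $Q=\xi^N/p=\xi^{|k|}(1-\sigma_1/\xi+\cdots)$. So the block of (16) on $H^*(Z_h)\otimes E$ is

$$\xi^{|k|}\big(\Lambda+\gamma\,\sigma_1+\cdots\big),\qquad\gamma(u)=u\Big(\frac{\Lambda'(u)}{\ell}-\frac{\Lambda(u)}{u-1}\Big).\tag{18}$$

The omitted terms have degree at least two in the $\sigma_i$, with coefficients in $\operatorname{End}E$. By (4), $t_0(1)$ is $\kappa^\ell$ times a twisted cyclic shift, so $\Lambda(1)\ne0$. Hence $\gamma$ has a pole at $u=1$, and is nonzero for generic $u$.

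#### 2. Decomposition of the tower

We use two results of [16], also proved in [17]. First, for a morphism $\pi$ of projective varieties with smooth source $Z$, the self-dual complex $R\pi_*\mathbb C[\dim Z]$ is a direct sum of shifted intersection complexes of irreducible subvarieties with local systems. Second, the intersection cohomology of a projective variety satisfies the hard Lefschetz theorem for any ample class. The computation below follows the method of Kazhdan and Lusztig [18]; the towers resemble the resolutions of [19].

Consider nonnegative vectors $\eta$ that agree with $h$ on the maximal strands, and for which the numbers $k_c(\eta)$ defined by (14) are nonnegative. Call $\eta$ *monotone* if $\eta_d\le\eta_{d^+}$ for all nonmaximal $d$. Inequalities between vectors are componentwise.

A point of $Y$ gives a subspace $U=\bigoplus_{c\ \mathrm{maximal}}U_c$. The codimensions of $U\cap\mathbb C^{I_c}$ in $\mathbb C^{I_c}$ form a monotone vector. Let $Y_\eta$ be the locus where this vector equals $\eta$.

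The map $U\mapsto(U\cap\mathbb C^{I_c})_c$ identifies $Y_\eta$ with an open subset of $Z_\eta$. This subset is nonempty for every monotone $\eta$. Indeed, a point of $Z_\eta$ is given by surjections $\mathbb C^{O_c}\oplus\bigoplus_{d\in\mathrm{ch}(c)}E_d\to E_c$ with $\dim E_c=\eta_c$, and generic ones are injective on each $E_d$. Thus $Y_\eta$ is smooth and irreducible of dimension $\delta(\eta)$.

The fibre of $\pi_h$ over $U\in Y_\eta$ is empty unless $\eta\le h$. If $\eta\le h$, a point of the fibre is obtained by choosing successively

$$\bigoplus_{d\in\mathrm{ch}(c)}U_d\subset U_c\subset U\cap\mathbb C^{I_c}.$$

So over $Y_\eta$ the map $\pi_h$ is a tower of Grassmann bundles with fibres $\mathrm{Gr}(k_c,k_c+j_c)$, where $j=h-\eta$. In particular, the closure of $Y_\eta$ is $\pi_\eta(Z_\eta)=\bigcup_{\eta'\le\eta}Y_{\eta'}$.

By the Leray-Hirsch theorem, the cohomology sheaves of $R\pi_{h*}\mathbb C$ are constant on each $Y_\eta$. The same then holds for every direct summand. The only intersection complexes that can occur are therefore the $IC_\eta$ of the closures $\overline{Y_\eta}$, with constant coefficients:

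$$R\pi_{h*}\mathbb C[\delta(h)]\cong\bigoplus_{\eta\le h}M_{h\eta}(v)\cdot IC_\eta.\tag{19}$$

Here $v^a$ stands for the shift $[-a]$, and self-duality gives $M_{h\eta}(v)=M_{h\eta}(v^{-1})$.

For a complex $\mathcal F$ and $U\in Y_\eta$, form the polynomial $\sum_i\dim H^i(\mathcal F)_U\,v^{i+\delta(\eta)}$. Since $k_c(\eta)=k_c+j_c-\sum_{d\in\mathrm{ch}(c)}j_d$, we have

$$\delta(h)-\delta(\eta)-\sum_ck_cj_c=\sum_{d\ \mathrm{nonmaximal}}j_d(\eta_{d^+}-\eta_d).$$

The polynomial of the left side of (19) is consequently

$$F_{h\eta}(v)=\prod_{d\ \mathrm{nonmaximal}}v^{-(h_d-\eta_d)(\eta_{d^+}-\eta_d)}\begin{bmatrix}k_d+h_d-\eta_d\\k_d\end{bmatrix}.\tag{20}$$

Let $P_{\eta'\eta}$ be the polynomial of $IC_{\eta'}$. The defining conditions of an intersection complex give $P_{\eta\eta}=1$, and $P_{\eta'\eta}\in v^{-1}\mathbb Z[v^{-1}]$ for $\eta'\neq\eta$. Let $G_\eta(v)$ be the centred Poincaré polynomial of $IH^*(\overline{Y_\eta})$. Taking stalks and global cohomology in (19), we find

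$$F_{h\eta}=\sum_{\eta\le\eta'\le h}M_{h\eta'}P_{\eta'\eta},\qquad\chi_h=\sum_{\eta\le h}M_{h\eta}G_\eta,\tag{21}$$

where the sums run over monotone vectors.

These equations determine $M$, $P$ and $G$. For monotone $h$ we have $M_{hh}=1$, and induction on $\sum_c(h_c-\eta_c)$ gives $M_{h\eta}+P_{h\eta}$. This sum splits uniquely into a part invariant under $v\to v^{-1}$ and a part in $v^{-1}\mathbb Z[v^{-1}]$. The second equation then gives $G_h$. For nonmonotone $h$, the first equation gives $M_{h\eta}$ directly.

#### 3. The sizes of the cells

By (19), the $H^*(Y)$-module $H^*(Z_h)$ is a direct sum of $M_{h\eta}(1)$ shifted copies of each $IH^*(\overline{Y_\eta})$. The operator (18) respects this decomposition.

Let $\mathcal G$ be one summand tensored with $E$, graded by cohomological degree centred at zero. Let $\mathcal N=\gamma\sigma_1+\cdots$ be the nilpotent part of the bracket in (18). By hard Lefschetz, $\sigma_1^s:\mathcal G_a\to\mathcal G_{a+2s}$ is injective for $a\le-s$ and surjective for $a\ge-s$. Therefore

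$$\operatorname{rank}\sigma_1^s=\dim\mathcal G_{<-s}+\dim\mathcal G_{\ge s}.$$

Comparing leading terms gives $\operatorname{rank}\mathcal N^s\ge\operatorname{rank}\sigma_1^s$. The reverse inequality holds because $\mathcal N^s$ maps $\mathcal G_{\ge-s}$ into $\mathcal G_{\ge s}$.

So $\mathcal N$ has the same Jordan type as $\sigma_1$. By the Lefschetz decomposition, this type is read off by expanding $G_\eta$ in the polynomials $[s]$. We have proved:

**Theorem 4.** *Consider a homogeneous mixed model with nested glueing, whose pure $m$-colour chains are diagonalizable. In the sector $h$, define $M_{h\eta}$ and $G_\eta$ by (17), (20) and (21), and write*

$$J_h(v)=\sum_{\eta\le h}M_{h\eta}(1)\,G_\eta(v)=\sum_{s\ge1}a_s\,[s].\tag{22}$$

*For generic $u$, the Jordan form of $t^{mix}(u)$ in this sector is as follows. Each vector of a joint eigenbasis of the pure chain of length $N-|k|$, with eigenvalue $\Lambda(u)$, contributes exactly $a_s$ cells of size $s$ with eigenvalue $(u-1)^{|k|}\Lambda(u)$. The numbers $a_s$ do not depend on $q$, $m$, the twists or $\Lambda$.* $\square$

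As a first example, glue a chain of $L$ sites with $n$ colours to a chain with $m<n$ colours, by a coordinate inclusion and the corresponding projection. All $n-m$ open strands occupy the same interval. The only monotone $\eta\le h$ is constant, and $M_{h\eta}(1)$ is a multinomial coefficient. Summing over the sectors with $|k|=K$ gives

$$J=(n-m)^K\begin{bmatrix}L\\K\end{bmatrix}.$$

The largest cell has size $K(L-K)+1$, which reaches $\lfloor L^2/4\rfloor+1$.

In general, $J_h$ differs from the product of binomials $\chi_h$. Take two particles on a strand of three sites, and one particle on a strand of four sites containing it. Then $h=(1,1)$, with the inner strand listed first, and the only other monotone vector is $\eta=(0,1)$. We find

$$F_{h\eta}=v^{-1}[3]=[2]+v^{-3},\qquad\chi_h=[4]+[2].$$

Hence $M_{h\eta}=[2]$, $G_\eta=1$ and $G_h=[4]$, so that $J_h=[4]+2[1]$. The cells have sizes $4,1,1$, whereas $\chi_h$ would suggest $4,2$.

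## Conclusions

The closed strands of a glueing determine the eigenvalues of a mixed model, and the open strands determine their multiplicities and the failure of diagonalizability. If the ring has a cut and the inhomogeneities within each cluster are distinct, the model is an explicit direct sum of $A_{m-1}$ chains. For nested glueings, coinciding inhomogeneities replace this sum by chains over a commutative algebra. At the homogeneous point that algebra is a cohomology ring, and the Jordan cells follow from (22).

None of the proofs uses the completeness of the Bethe equations of the pure chains, a separate question for which we refer to [11,20]. For glueings that are not nested, Theorems 1 and 2 give the spectrum and detect the Jordan cells, but we have not determined their sizes. The Jordan form at resonant inhomogeneities also remains open.
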